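\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\htop}{h_{top}}

\begin{document}

\begin{center}{\large\bf
Full Entropy Gaps by Counting at One Scale:\\ A Short Proof for Recurrence \& (Ir)Regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotetext{  }
\footnotetext{Key words and phrases: topological entropy; almost product property; weakly and quasi-weakly almost periodic point; irregular point; level set.}
\footnotetext{AMS classification: 37B20; 37B40; 37C45.}

\begin{abstract}
Tian proved that the gaps between several levels of recurrence and regularity have full topological entropy, in the whole space and inside the regular, irregular and level sets of Birkhoff averages. We give a short, self-contained proof. It uses no metric entropy, no variational principle and no theorem on saturated sets, and it obtains all the gaps from one construction. Tian's hypothesis of uniform separation is never needed. This answers his question for maps with Bowen's specification property.
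\end{abstract}

\section{Introduction}

The orbits of a dynamical system can be sorted by how often they return near their starting point, and by whether their time averages converge. Either criterion gives a scale of invariant sets, and topological entropy measures how much lies between consecutive members of the scale. Throughout, $T:X\to X$ is a continuous map of an {\bf infinite} compact metric space $(X,d)$, and $\htop(T,Y)$ is Bowen's entropy of $Y\subseteq X$. We use the terminology of \cite{Tian}.

\begin{Def}
A list $\{Z_1,\dots,Z_k\}$ of subsets of $X$ has \emph{full entropy gaps} with respect to $Y$ if $\htop(T,Y\cap Z_{i+1}\setminus Z_i)=\htop(T,Y)$ for $1\le i<k$.
\end{Def}

Write $M(X)$ for the Borel probability measures, $M(T,X)$ for the invariant ones, and $S_\mu$ for the support of $\mu$. A \emph{periodic measure} is the uniform measure $\pi_p$ on the orbit of a periodic point $p$. Let $M_x\subseteq M(T,X)$ be the set of weak$^*$ limit points of the empirical measures $\Upsilon_n(x)=\frac1n\sum_{i<n}\delta_{T^ix}$. Let $C_x$ be the minimal center of attraction of $x$: the smallest closed invariant set each of whose neighborhoods is visited by $x$ with frequency one. With $V_\varepsilon(x)$ the open $\varepsilon$-ball about $x$, put
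\begin{eqnarray*}
A(T)&:=&\{x\,|\ x\text{ lies in a minimal set}\},\\
W(T)&:=&\{x\,|\ \textstyle\liminf_n\Upsilon_n(x)(V_\varepsilon(x))>0\text{ for all }\varepsilon>0\},\\
QW(T)&:=&\{x\,|\ \textstyle\limsup_n\Upsilon_n(x)(V_\varepsilon(x))>0\text{ for all }\varepsilon>0\},\\
V(T)&:=&\{x\in QW(T)\,|\ S_\mu=C_x\text{ for some }\mu\in M_x\},\\
QR(T)&:=&\{x\,|\ M_x\text{ is a singleton}\},\qquad I(T):=X\setminus QR(T),\\
R(T)&:=&\{x\,|\ M_x=\{\mu\}\text{ with $\mu$ ergodic and }x\in S_\mu\}.
\end{eqnarray*}
For the weakly and quasi-weakly almost periodic points $W(T)$, $QW(T)$ see \cite{Zhou,ZF}; for the quasiregular and regular points $QR(T)$, $R(T)$ see \cite{Oxt}.

\subsection{Main Results}

Our hypothesis is the following. Its first part is recalled in Section \ref{sec-entropy}.
\begin{quote}
{\bf (H)} $T$ has the $g$-almost product property, its periodic points are dense in $X$, and its periodic measures are dense in $M(T,X)$.
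\end{quote}

\begin{Thm}\label{thm-1}
Under {\rm(H)}, the list
\begin{equation}\label{list}
\{A(T)\cup R(T),\ QR(T),\ W(T),\ V(T),\ QW(T),\ I(T)\}
\end{equation}
has full entropy gaps with respect to $X$.
\end{Thm}

For a continuous $\phi:X\to\mathbb R$, let $R_{\phi,a}(T)$ be the set of $x$ with $\frac1n\sum_{i<n}\phi(T^ix)\to a$. Put $R_\phi(T)=\bigcup_aR_{\phi,a}(T)$ and $I_\phi(T)=X\setminus R_\phi(T)$. Let $L_\phi$ be the compact interval $\{\int\phi\,d\mu\,|\,\mu\in M(T,X)\}$.

\begin{Thm}\label{thm-2}
Assume {\rm(H)} and let $\phi$ be continuous.\\
(1) The list \eqref{list} has full entropy gaps with respect to $R_\phi(T)$.\\
(2) If $I_\phi(T)\ne\emptyset$, the list \eqref{list} without its first member has full entropy gaps with respect to $I_\phi(T)$.\\
In both cases the common value of the entropies is $\htop(T,X)$.
\end{Thm}

\begin{Thm}\label{thm-3}
Assume {\rm(H)}, let $\phi$ be continuous and let $a\in Int(L_\phi)$. Then the list \eqref{list} has full entropy gaps with respect to $R_{\phi,a}(T)$.
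\end{Thm}

With the additional hypothesis of uniform separation, these are Theorems 1.2--1.4 of Tian \cite{Tian}. His proof is divided into ten propositions. It rests on the saturation theorem of Pfister and Sullivan \cite[Theorem 1.1]{PS}, which computes the entropy of $\{x\,|\,M_x=K\}$ from the metric entropies of the measures in $K$. It also uses their entropy-density theorem \cite{PS05}, their variational principle for level sets \cite[Proposition 7.1]{PS}, and the classical variational principle.

We use none of these results. Two observations replace them.

First, the theorems only compare topological entropies, so there is no need to convert orbit counts into metric entropy and back. A compactness argument shows that many orbit segments, separated at one fixed scale, have empirical measures near a single measure $\mu$. We keep those segments.

Second, all five gaps can be realized by points $x$ for which $M_x$ lies in one small copy
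$$\theta\mu+(1-\theta)M(T,X)$$
of the space of invariant measures. Such an orbit spends a proportion $\theta$ of its time on the segments just found, and these supply the entropy. It spends the rest near periodic orbits, and these decide its recurrence and its Birkhoff averages. Only $\mu$ has to supply entropy, so no uniformity in the measure is required.

The individual tools are classical, and we credit them where they appear. The shapes of $M_x$ in Section \ref{sec-proof} are adapted from \cite{Tian}. The closest later work that we know is by Huang, Tian and Wang \cite[Theorem A]{HTW}. For systems with a fully supported invariant measure, they remove uniform separation from the saturation theorem when $K$ lies in the convex hull of finitely many measures. That case does not reach $QW(T)\setminus V(T)$; see Remark \ref{rem-finite}.

\subsection{An Answer for Tian's Question}

Tian asked whether his theorems hold under Bowen's (periodic) specification property alone \cite[Question 9.8]{Tian}. This property implies the $g$-almost product property \cite[Proposition 2.1]{PS} and both density conditions \cite[Propositions 21.3 and 21.8]{DGS}. It holds for all topologically mixing interval maps, by a theorem of Blokh (see \cite{Buzzi}). We therefore obtain:

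\begin{Cor}
Theorems \ref{thm-1}--\ref{thm-3} hold for every map with Bowen's specification property, and in particular for every topologically mixing continuous map of a compact interval.
\end{Cor}

The question is also posed for Thompson's almost specification \cite{Tho}. Our proof covers that case provided the two density conditions are kept.

\subsection{Layout of the Paper}

Section \ref{sec-entropy} contains two counting estimates. Section \ref{sec-rec} reads recurrence and regularity off $M_x$. Section \ref{sec-lemmas} finds the measure $\mu$ and builds the orbits. Section \ref{sec-proof} proves the three theorems together.

\section{Entropy \& $g$-almost product property}\label{sec-entropy}

Rescale $d$ so that $d\le1$. We use the mean metrics on $X$ and the Kantorovich metric on $M(X)$:
$$\bar d_n(x,y)=\frac1n\sum_{i<n}d(T^ix,T^iy),\qquad
D(\mu,\nu)=\sup_{{\rm Lip}(f)\le1}\Big|\int f\,d\mu-\int f\,d\nu\Big|.$$
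The metric $D$ induces the weak$^*$ topology. Directly from the definition, $D\le 1$ and
\begin{equation}\label{D}
D(\Upsilon_n(x),\Upsilon_n(y))\le\bar d_n(x,y),\qquad
D\Big(\sum c_i\mu_i,\sum c_i\nu_i\Big)\le\sum c_iD(\mu_i,\nu_i)
\end{equation}
for convex combinations. Call $E\subseteq X$ \emph{$(n,\delta)$-apart} if $\bar d_n(x,y)>\delta$ for all distinct $x,y\in E$. By compactness such a set is finite.

\subsection{Entropy}

Let $B_n(x,\varepsilon)=\{y\,|\,d(T^ix,T^iy)\le\varepsilon\text{ for }0\le i<n\}$. Following Bowen \cite{Bowen}, let $C(Y;h,N,\varepsilon)$ be the infimum of $\sum_i2^{-hn_i}$ over all finite or countable covers of $Y$ by balls $B_{n_i}(x_i,\varepsilon)$ with $n_i\ge N$, and set
$$\htop(Y,\varepsilon)=\inf\{h\ge0\,|\lim_{N\to\infty}C(Y;h,N,\varepsilon)=0\},\qquad
\htop(T,Y)=\sup_{\varepsilon>0}\htop(Y,\varepsilon).$$
This is monotone in $Y$ and may be infinite. Our first estimate is the usual count of a Hamming ball; compare \cite{Katok,GJ}.

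\begin{Lem}\label{lem-cover}
Given $\varepsilon,\eta>0$, there is $\delta>0$ such that, for all $n$ and $x$, the set $\{y\,|\,\bar d_n(x,y)\le\delta\}$ is covered by at most $2^{\eta n}$ balls $B_n(\cdot,\varepsilon)$.
\end{Lem}

\begin{proof}
Fix a finite $\varepsilon/2$-dense set $\Sigma\subseteq X$. Code $y$ by a word of length $n$: its $i$-th letter is $*$ if $d(T^ix,T^iy)\le\varepsilon/2$, and otherwise is a point of $\Sigma$ within $\varepsilon/2$ of $T^iy$. Points with the same code lie in one ball $B_n(\cdot,\varepsilon)$. If $\bar d_n(x,y)\le\delta$, at most $2\delta n/\varepsilon$ letters differ from $*$.

Let $0<s<1$, and give weight $s^k$ to each word with exactly $k$ letters other than $*$. All words together weigh $(1+s\#\Sigma)^n$, so at most $\big(s^{-2\delta/\varepsilon}(1+s\#\Sigma)\big)^n$ codes occur. This is at most $2^{\eta n}$ if we take first $s$ and then $\delta$ small.
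\end{proof}

\subsection{$g$-almost product property}

Given lengths $\ell_1,\ell_2,\dots$, write $t_0=0$ and $t_j=\ell_1+\dots+\ell_j$. The \emph{$g$-almost product property} \cite{PS} provides functions $g$ and $m$, with $g(n)/n\to0$, such that the following holds. For finitely many $x_j\in X$, $\varepsilon_j>0$ and $\ell_j\ge m(\varepsilon_j)$, there is $z\in X$ such that, for each $j$, we have $d(T^{t_{j-1}+i}z,T^ix_j)\le\varepsilon_j$ for all but at most $g(\ell_j)$ of the times $0\le i<\ell_j$.

For $r>0$ choose $\bar m(r)\ge m(r/2)$ with $g(n)\le rn/2$ for all $n\ge\bar m(r)$. Then for any infinite sequences $x_j\in X$, $r_j>0$ and $\ell_j\ge\bar m(r_j)$ there is $z\in X$ with
\begin{equation}\label{glue}
\bar d_{\ell_j}(T^{t_{j-1}}z,x_j)\le r_j\quad\text{for all }j\ge1.
\end{equation}
Indeed, these conditions are closed, and any finitely many of them can be met by taking $\varepsilon_j=r_j/2$. We use the property only through \eqref{glue}. The same derivation works for almost specification, where $g$ may depend on $\varepsilon$.

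Our second estimate is the standard mass distribution argument; compare \cite{TV,PS}.

\begin{Lem}\label{lem-glue}
Fix $\delta>0$. For $j\ge1$ let $0<r_j\le\delta/4$ and $\ell_j\ge\bar m(r_j)$, and let $E_j\neq\emptyset$ be $(\ell_j,\delta)$-apart. Suppose $t_{j+1}/t_j\to1$. Let $Z$ be the closed set of all $z$ that satisfy \eqref{glue} for some choice of $x_j\in E_j$. Then
$$\htop(T,Z)\ge\liminf_{j\to\infty}\frac1{t_j}\log_2(\#E_1\cdots\#E_j).$$
\end{Lem}

\begin{proof}
Let $h>0$ be less than the right side, so that $\#E_1\cdots\#E_j\ge2^{ht_{j+1}}$ for large $j$. Give $\Xi=\prod_jE_j$ the product of the uniform probabilities. For each $\xi=(x_j)\in\Xi$ pick $z(\xi)$ satisfying \eqref{glue}.

Suppose $z(\xi)$ and $z(\xi')$ lie in one ball $B_n(y,\delta/4)$, where $t_j\le n<t_{j+1}$. For $i\le j$ we get $\bar d_{\ell_i}(x_i,x_i')\le\delta/4+\delta/2+\delta/4$, so $x_i=x_i'$. Hence the $\xi$ with $z(\xi)$ in this ball lie in a single cylinder, whose measure is at most $2^{-hn}$ when $n$ is large. A cover of $Z$ by such balls gives a cover of $\Xi$ by such cylinders. Thus $C(Z;h,N,\delta/4)\ge1$ for large $N$, and $\htop(T,Z)\ge h$.
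\end{proof}

\section{Periodic-like Recurrence and (Ir)Regularity}\label{sec-rec}

A set $\Lambda$ is \emph{invariant} if $T\Lambda\subseteq\Lambda$. Supports of invariant measures are closed and invariant. For continuous $f$, compactness of $M(X)$ gives
\begin{equation}\label{limits}
\Big\{\text{limit points of }\frac1n\sum_{i<n}f(T^ix)\Big\}=\Big\{\int f\,d\rho\ \Big|\ \rho\in M_x\Big\}.
\end{equation}
The following known facts (see \cite{Zhou,ZF}) all come from \eqref{limits}.

\begin{Lem}\label{lem-rec}
For every $x\in X$:\\
(1) $C_x=\overline{\bigcup_{\rho\in M_x}S_\rho}$, and every closed invariant set containing $x$ contains $C_x$;\\
(2) $x\in W(T)$ if and only if $x\in S_\rho$ for every $\rho\in M_x$;\\
(3) $x\in QW(T)$ if and only if $x\in C_x$.
\end{Lem}

\begin{proof}
Every neighborhood of a nonempty closed set $\Lambda$ is visited with frequency one exactly when the averages of $d(\cdot,\Lambda)$ along the orbit tend to $0$. By \eqref{limits}, this means $S_\rho\subseteq\Lambda$ for all $\rho\in M_x$. This gives (1).

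Put $f_\varepsilon=\max\{0,1-d(x,\cdot)/\varepsilon\}$. Then $\frac12\chi_{V_{\varepsilon/2}(x)}\le f_\varepsilon\le\chi_{V_\varepsilon(x)}$, and $\int f_\varepsilon\,d\rho>0$ exactly when $V_\varepsilon(x)$ meets $S_\rho$. By \eqref{limits}, $x\in W(T)$ therefore means that each $V_\varepsilon(x)$ meets $S_\rho$ for every $\rho\in M_x$. Likewise $x\in QW(T)$ means that each $V_\varepsilon(x)$ meets $S_\rho$ for some $\rho\in M_x$.
\end{proof}

\section{Three Useful Lemmas}\label{sec-lemmas}

From now on we assume (H). The next notion takes the place of metric entropy. It is a fixed-scale form of the local orbit counts of \cite{PS}.

\begin{Def}\label{def-rich}
Let $h>0$. A measure $\mu\in M(T,X)$ is \emph{$h$-rich} if there is $\delta\in(0,1]$ with this property: for every $r>0$ there are arbitrarily large $n$ and $(n,\delta)$-apart sets $\Gamma$ such that
$$\#\Gamma\ge2^{hn}\qquad\text{and}\qquad D(\Upsilon_n(x),\mu)\le r\ \text{ for all }x\in\Gamma.$$
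\end{Def}

Rich measures come from the covering argument behind the upper bounds of \cite{Bowen} and \cite[Theorem 4.1]{PS}, stopped before metric entropy enters.

\begin{Lem}\label{lem-rich}
Let $F\subseteq M(T,X)$ be closed, and let $Y\subseteq X$ satisfy $M_x\subseteq F$ for all $x\in Y$. If $0<h<\htop(T,Y)$, then $F$ contains an $h$-rich measure.
\end{Lem}

\begin{proof}
Choose $\varepsilon,\eta>0$ with $\htop(Y,\varepsilon)>h+2\eta$, and take $\delta\le1$ from Lemma \ref{lem-cover}. Suppose no measure in $F$ is $h$-rich. Then each $\mu\in F$ has an open neighborhood $U\subseteq M(X)$ such that, for all large $n$, every $(n,\delta)$-apart subset of $X_{n,U}=\{x\,|\,\Upsilon_n(x)\in U\}$ has fewer than $2^{hn}$ points. The closed $\bar d_n$-balls of radius $\delta$ about a maximal such subset cover $X_{n,U}$. So $X_{n,U}$ is covered by at most $2^{(h+\eta)n}$ balls $B_n(\cdot,\varepsilon)$.

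Finitely many of these neighborhoods, say $U_1,\dots,U_k$, cover $F$. Then $Y\subseteq\bigcup_{n\ge N}\bigcup_{i\le k}X_{n,U_i}$ for every $N$. Hence, for large $N$,
$$C(Y;h+2\eta,N,\varepsilon)\le k\sum_{n\ge N}2^{-\eta n}.$$
The right side tends to $0$, contrary to the choice of $\varepsilon$ and $\eta$.
\end{proof}

Next we make the support a proper subset, using the invariant set of \cite[Proposition 2.3]{PS05}.

\begin{Lem}\label{lem-thin}
If $\mu_0$ is $h_0$-rich and $0<h<h_0$, then there are $h$-rich measures $\mu$ with $S_\mu\ne X$ arbitrarily close to $\mu_0$.
\end{Lem}

\begin{proof}
Since $X$ is infinite, (H) gives a periodic point $p$ with $\pi_p\ne\mu_0$. Take $\delta$ from Definition \ref{def-rich}, any $r\in(0,\delta/4]$ with $2r<D(\pi_p,\mu_0)$, and then $n\ge\bar m(r)$ and $\Gamma$ from that definition. Lemma \ref{lem-glue} with $(r_j,\ell_j,E_j)=(r,n,\Gamma)$ for all $j$ gives a compact set $Z$ with $T^nZ\subseteq Z$ and $\htop(T,Z)\ge h_0$.

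The set $\Lambda=Z\cup TZ\cup\dots\cup T^{n-1}Z$ is closed and invariant. By \eqref{D}, $D(\Upsilon_{jn}(z),\mu_0)\le2r$ for all $z\in Z$ and $j\ge1$. Adding or removing fewer than $n$ orbit points does not affect limits of empirical measures. So for every $x\in\Lambda$, the set $M_x$ lies in the closed set
$$F=\{\rho\in M(T,X)\,|\ D(\rho,\mu_0)\le2r,\ \rho(\Lambda)=1\}.$$
In particular $p\notin\Lambda$. Lemma \ref{lem-rich} with $Y=\Lambda$ gives an $h$-rich $\mu\in F$, and $S_\mu\subseteq\Lambda\ne X$. Finally, $r$ can be arbitrarily small.
\end{proof}

Now we build the orbits, by concatenation in stages as in \cite{Sig,PS}. Write $[\alpha,\beta]$ for the segment joining two measures.

\begin{Lem}\label{lem-star}
Let $\mu$ be $h$-rich, let $q\ge2$ be an integer and put $\theta=1-1/q$. Let $\alpha_0,\alpha_1,\dots$ belong to $\theta\mu+(1-\theta)M(T,X)$. Then the set of $x$ with
\begin{equation}\label{star}
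\{\alpha_0,\alpha_1,\dots\}\subseteq M_x\subseteq\overline{\textstyle\bigcup_{i\ge1}[\alpha_0,\alpha_i]}
\end{equation}
has topological entropy at least $\theta h$.
\end{Lem}

\begin{proof}
Let $(\beta_k)_{k\ge1}$ be a sequence whose odd terms equal $\alpha_0$ and whose even terms run through $\alpha_1,\alpha_2,\dots$, each infinitely often. Write $\beta_k=\theta\mu+(1-\theta)\nu_k$ with $\nu_k\in M(T,X)$. Take $\delta$ from Definition \ref{def-rich} and put $\varepsilon_k=\delta/(4k)$. Choose a periodic point $y_k$ with $D(\pi_{y_k},\nu_k)<\varepsilon_k$. Then choose $n_k$ and $\Gamma_k$ from Definition \ref{def-rich} for $r=\varepsilon_k$, with $n_k\ge\bar m(\varepsilon_k)$ so large that $D(\Upsilon_{n_k}(y_k),\nu_k)\le\varepsilon_k$.

We apply Lemma \ref{lem-glue}, with the indices $j$ grouped into rounds. A \emph{$k$-round} consists of $q$ consecutive indices with $r_j=\varepsilon_k$ and $\ell_j=n_k$. For the first $q-1$ of them $E_j=\Gamma_k$, and for the last $E_j=\{y_k\}$. Perform $N_1$ $1$-rounds, then $N_2$ $2$-rounds, and so on. The $k$-rounds end at time $s_k=q\sum_{i\le k}N_in_i$, where $s_0=0$. Choose the $N_k$ successively so large that
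\begin{equation}\label{growth}
s_{k-1}+qn_{k+1}\le s_k/k.
\end{equation}
Then $t_{j+1}/t_j\to1$. Up to any time $t_j$, segments from the sets $\Gamma_k$ occupy a proportion at least $\theta$ of the time, so $\#E_1\cdots\#E_j\ge2^{\theta ht_j}$. The resulting set $Z$ thus has entropy at least $\theta h$.

Let $z\in Z$. By \eqref{D}, its empirical measure over any $k$-round is within $2\varepsilon_k\le1/k$ of $\beta_k$. For $s_k\le t<s_{k+1}$, the times in $[0,t)$ consist of the $k$-rounds, some complete $(k+1)$-rounds, and, by \eqref{growth}, at most $t/k$ other times. So $\Upsilon_t(z)$ is within $2/k$ of $[\beta_k,\beta_{k+1}]$, and $\Upsilon_{s_k}(z)$ is within $2/k$ of $\beta_k$. These two facts give the two inclusions in \eqref{star}.
\end{proof}

\section{Proofs of Main Results}\label{sec-proof}

Theorem \ref{thm-1} is the case $\phi=0$ of Theorem \ref{thm-2} (1). So let $Y$ be $R_{\phi,a}(T)$ with $a\in Int(L_\phi)$, or $R_\phi(T)$, or a nonempty $I_\phi(T)$. Put $H=\htop(T,Y)$ in the first case and $H=\htop(T,X)$ in the other two. By monotonicity, it is enough to show that each gap in question meets $Y$ in a set of entropy at least $H$, and we may assume $H>0$.

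Fix $0<h<h_0<H$ and an integer $q\ge2$, and put $\theta=1-1/q$. We prove the lower bound $\theta h$; letting $h\to H$ and $q\to\infty$ then finishes the proof. Write $\Phi(\rho)=\int\phi\,d\rho$. Let $J=Int(L_\phi)$, unless $L_\phi$ is a single point, in which case let $J=L_\phi$.

\medskip
{\bf Step 1. An $h$-rich measure $\mu$ with $S_\mu\ne X$, and levels $b_0,b\in J$.}

If $Y=R_{\phi,a}(T)$, then \eqref{limits} and Lemma \ref{lem-rich} give an $h_0$-rich $\mu_0$ with $\Phi(\mu_0)=a$. Take $\mu$ from Lemma \ref{lem-thin} so close to $\mu_0$ that the solution $b$ of
\begin{equation}\label{level}
\theta\Phi(\mu)+(1-\theta)b=a
\end{equation}
lies in $J$. Put $b_0=b$.

In the other cases, obtain $\mu$ from the same two lemmas, starting from the set $X$ and $F=M(T,X)$. If $Y=R_\phi(T)$, take any $b_0=b$ in $J$. If $Y=I_\phi(T)$, then $L_\phi$ is not a point, by \eqref{limits}, and we take any $b_0\ne b$ in $J$.

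\medskip
{\bf Step 2. Adding periodic orbits.}

For every periodic point $p$ and every $c\in J$ there is an invariant measure $\nu$, carried by at most two periodic orbits, with $p\in S_\nu$ and $\Phi(\nu)=c$. Indeed, if $\Phi(\pi_p)=c$, take $\nu=\pi_p$. Otherwise $c\in Int(L_\phi)$, so by density some periodic measure has its integral strictly on the other side of $c$, and we mix it with $\pi_p$.

Take such a measure $\nu_0$ with $\Phi(\nu_0)=b_0$. For a dense sequence of periodic points $p_1,p_2,\dots$, take such measures $\nu_i$ with $p_i\in S_{\nu_i}$ and $\Phi(\nu_i)=b$. Put
$$\omega_i=\theta\mu+(1-\theta)\nu_i\quad(i\ge0),\qquad
\omega=\sum_{i\ge1}2^{-i}\omega_i,\qquad \omega'=\tfrac12(\omega_0+\omega).$$
All of these lie in the convex set $\theta\mu+(1-\theta)M(T,X)$. We claim that
\begin{equation}\label{supports}
S_\omega=X,\qquad S_{\omega_0}\cup S_{\omega_i}\ne X\quad\text{for all }i.
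\end{equation}
The first holds because the $p_i$ are dense. If the second fails, then $X=S_\mu\cup P$ with $P$ finite. A periodic orbit that meets $S_\mu$ lies in it, so every periodic measure is carried by $S_\mu$ or by $P$. Both sets are closed, so by density the same is true of $\omega$. This is impossible, since neither set is $X$.

By \eqref{supports} we can fix $k\ge1$ with $p_k\notin S_{\omega_0}$.

\medskip
{\bf Step 3. The five gaps.}

Apply Lemma \ref{lem-star} to each row of the following table.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\text{row}&\alpha_0&\alpha_i\ (i\ge1)&\text{gap}\\ \hline
1&\omega'&\omega'&QR(T)\setminus(A(T)\cup R(T))\\
2&\omega'&\omega&W(T)\setminus QR(T)\\
3&\omega_0&\omega&V(T)\setminus W(T)\\
4&\omega_0&(1-\frac1i)\omega_0+\frac1i\omega_i&QW(T)\setminus V(T)\\
5&\omega_0&\omega_k&I(T)\setminus QW(T)
\end{array}$$
In every row $K=\bigcup_{i\ge1}[\alpha_0,\alpha_i]$ is closed; in row 4 this is because $\alpha_i\to\alpha_0$. So the points $x$ with $\{\alpha_0,\alpha_1,\dots\}\subseteq M_x\subseteq K$ form a set of entropy at least $\theta h$. Let $x$ be such a point.

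First, $x\in Y$ by \eqref{limits}. If $b_0=b$, then $\Phi$ is constant on $K$, with value $\theta\Phi(\mu)+(1-\theta)b$; for the level set this is $a$, by \eqref{level}. If $b_0\ne b$, only rows 2--5 are needed, and there $\Phi(\alpha_0)\ne\Phi(\alpha_1)$.

Second, $x$ lies in the stated gap, by Lemma \ref{lem-rec} and \eqref{supports}.
\begin{enumerate}
\item We have $M_x=\{\omega'\}$, and $\omega'$ is not ergodic, being the midpoint of two different invariant measures. So $x\in QR(T)\setminus R(T)$. Also $C_x=X$, and $X$ is not minimal since $S_\mu\ne X$. So $x\notin A(T)$.

\item Every measure in $K$ has support $X$, so $x\in W(T)$. Since $\omega'\ne\omega$, we have $x\notin QR(T)$.

\item We have $C_x=X=S_\omega$, so $x\in V(T)$. The closed invariant set $S_{\omega_0}$ does not contain $C_x$, so it does not contain $x$. Hence $x\notin W(T)$.

\item Since $p_i\in S_{\alpha_i}$ for all $i\ge1$, we have $C_x=X$ and $x\in QW(T)$. No measure in $K$ has support $X$, so $x\notin V(T)$.

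\item Since $p_k\in S_{\omega_k}\setminus S_{\omega_0}$, we have $\omega_k\ne\omega_0$ and $x\in I(T)$. Here $C_x=S_{\omega_0}\cup S_{\nu_k}$. The point $x$ is not in $S_{\nu_k}$, whose points are periodic. It is not in $S_{\omega_0}$, because that set does not contain $C_x$. So $x\notin C_x$, that is, $x\notin QW(T)$.
\end{enumerate}
This proves Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3}. \qed

\begin{Rem}
In rows 1--4 we have $C_x=X$, so the orbit of $x$ is dense. The entropy statements for these four gaps therefore survive intersection with the set of transitive points. This gives \cite[Theorem 8.6]{Tian}, again without uniform separation.
\end{Rem}

\begin{Rem}\label{rem-finite}
Row 4 needs infinitely many measures. If $M_x$ lies in the convex hull of finitely many measures, then only finitely many supports occur, and $C_x=\bigcup_{\rho\in M_x}S_\rho$. If also $x\in QW(T)$, then $x\in S_\rho$ for some $\rho\in M_x$. Lemma \ref{lem-rec} (1) now gives $S_\rho=C_x$, so $x\in V(T)$.
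\end{Rem}

\end{document}
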